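# Quantised Hénon Maps Have Countable Lebesgue Spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantised Hénon maps of Fornæss and Weickert are products of the Fourier transform and a polynomial phase. Their spectrum was known to be continuous when the phase has odd degree and a large linear coefficient. We determine it for all parameters, and more generally for every area-preserving polynomial automorphism of the real plane: unless the automorphism is conjugate to a rotation, its quantisation is a bilateral shift of infinite multiplicity. This follows from a local decay estimate for arbitrary bounded sequences of nondegenerate polynomial kicks, in any dimension. The decay rate is at least $e^{-C/h}$, whatever the classical dynamics, and we show that this is optimal. Every state escapes to infinity at a doubly exponential speed, governed by the degree growth.

*Key words:* Hénon maps; Fourier transform; Lebesgue spectrum; resonances; dynamical tunnelling

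*2020 Mathematics Subject Classification:* 81Q10; 81Q20; 81Q50; 47A10; 14R10

## 1 Introduction

### 1.1 General motivation: bound states of quantised Hénon maps

The purpose of this paper is to decide whether a quantised Hénon map can have a bound state, and to determine its spectrum.

Let $q$ be a real polynomial of degree at least $3$, and let $F$ be the unitary Fourier transform on $L^2(\mathbb R)$. Following Fornæss and Weickert [6, 16], the operator $U=Fe^{iq(x)}$ is the quantisation of the area-preserving Hénon map
$$(x,\xi)\longmapsto(\xi+q'(x),\,-x).$$
The classical dynamics depends strongly on $q$. All orbits may escape to infinity, the bounded orbits may form a horseshoe, or there may be islands enclosed by invariant curves, from which no orbit escapes. In the last case one could expect $U$ to have eigenvectors concentrated on the islands. One could also expect every quantum state to tunnel out.

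### 1.2 Continuous spectrum and tunnelling

Weickert [16] proved that, for $q$ of odd degree, $Fe^{i(q(x)+cx)}$ has purely continuous spectrum when $c>0$ is sufficiently large. To our knowledge this is the best earlier result. It leaves open the other values of $c$, the phases of even degree, and the compositions of Hénon maps.

The regime of large $c$ is special. When $q'(x)-2x$ has a positive lower bound, the function $x+\xi$ increases by a definite amount at each step, so there is no bounded classical orbit. Commutator methods for unitary operators [4] are suited to such monotonicity. When it holds only near infinity, they typically give local finiteness of the point spectrum, but not its absence.

Escape from islands is studied in physics under the name of dynamical tunnelling; see the survey [14]. Resonances of kicked scattering systems have been computed by complex scaling in [13]. For Schrödinger operators, Burq [2, 3] showed that resonance widths are at least $e^{-C/h}$, with no assumption on the trapped set. We prove a bound of this form for polynomial kicks, even when the kicks change arbitrarily with time.

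### 1.3 Kicks and quantised automorphisms

Let $n\ge1$ and $0<h\le1$. We write $z\cdot w$ for the bilinear product on $\mathbb C^n$ and $|z|$ for the Hermitian norm. We put $D=-i\nabla$.

**Definition 1.1.** A *kick datum* is a pair $(q,B)$, where $B\in\mathrm{GL}_n(\mathbb R)$ and $q$ is a real polynomial of degree $d\ge3$ whose top homogeneous part has no critical point in $\mathbb R^n\smallsetminus\{0\}$. The associated *kick* is the unitary operator on $L^2(\mathbb R^n)$ given by
$$K(q,B)\varphi(x)=\frac{|\det B|^{1/2}}{(2\pi h)^{n/2}}\int_{\mathbb R^n}e^{i(q(y)-x\cdot By)/h}\varphi(y)\,dy .$$
A *compact family* is a finite union of compact sets of kick data, each of fixed degree.

For $n=1$ the condition on the top part is automatic. For a sequence of kicks $K_1,K_2,\dots$, we write $U_N=K_N\cdots K_1$.

Let $G$ be the group of polynomial maps of $\mathbb R^2$ with polynomial inverse and Jacobian $1$. Let $\mathrm{Aff}\subset G$ be the subgroup of affine maps, and let $\mathrm{Tri}$ be the subgroup of maps
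$$(x,\xi)\longmapsto\bigl(sx+t,\ s^{-1}(\xi+q'(x))\bigr),\qquad s\in\mathbb R^*,\ t\in\mathbb R,\ q\in\mathbb R[x].\tag{1.1}$$
By the theorem of Jung and van der Kulk [12, 15], $G$ is the free product of $\mathrm{Aff}$ and $\mathrm{Tri}$ amalgamated over their intersection.

An affine map $f$ is quantised by the unitary $\hat f$, unique up to a phase, such that $\hat f^{-1}(x,D)\hat f=f(x,D)$; see [5]. The map (1.1) is quantised by
$$(\hat f\varphi)(sx+t)=|s|^{-1/2}e^{iq(x)}\varphi(x).\tag{1.2}$$
These two projective representations agree on $\mathrm{Aff}\cap\mathrm{Tri}$. They therefore extend to a projective representation $f\mapsto\hat f$ of $G$ on $L^2(\mathbb R)$.

### 1.4 Main results: from local decay to the spectral classification

A unitary operator has *countable Lebesgue spectrum* if it is unitarily equivalent to the bilateral shift of countably infinite multiplicity. It then has no eigenvalue and no singular continuous spectrum.

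**Theorem 1.2** (Theorems 4.1 and 4.3).

1. *In every dimension, every nonempty finite product of kicks has countable Lebesgue spectrum.*
2. *Let $f\in G$. If $f$ is conjugate in $G$ to a rotation, then $\hat f$ has pure point spectrum. Otherwise $\hat f$ has countable Lebesgue spectrum.*

In particular, all quantised Hénon maps are unitarily equivalent, and none has a bound state.

The theorem rests on a quantitative statement which needs no periodicity. Let $\|\psi\|_r$ be the $L^2$ norm of $\psi$ on the real ball $\{|x|\le r\}$. The *coherent state* centred at $(x_0,\xi_0)$ is
$$(\pi h)^{-n/4}\exp\bigl((i\xi_0\cdot x-|x-x_0|^2/2)/h\bigr).$$

**Theorem 1.3** (Corollary 3.2 and Theorem 3.4).

1. *Fix a compact family and $r>0$. There is $C>0$ such that, for every sequence of kicks in the family, every $h\in(0,1]$ and every coherent state $\varphi$ with $|x_0|,|\xi_0|\le r$,*
$$\|U_N\varphi\|_r\le2\exp\bigl(-Ne^{-C/h}\bigr)\qquad(N\ge1).$$
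2. *The rate is optimal. For $n=1$, there are $c>0$ and a sequence in a finite family of kick data such that the coherent state $\varphi$ at the origin satisfies $|\langle U_N\varphi,\varphi\rangle|\ge1/2$ for all small $h$ and all $N\le e^{c/h}$.*

We also locate the state at large times. Let $d_j$ be the degree of the $j$-th kick, and put $\Delta_N=\prod_{j\le N}(d_j-1)$.

**Theorem 1.4** (Theorem 3.3). *Fix $h$ and a sequence of kicks in a compact family. For every unit vector $\varphi\in L^2(\mathbb R^n)$, the ratio $\log\log|x|/\log\Delta_N$ tends to $1$ in probability under $|U_N\varphi(x)|^2dx$.*

Here is the plan of the proof. We move the integration contour in the direction $i\nabla q$, in the tradition of complex scaling and distortion [1, 11]. Kicks then act on a Banach space of entire functions, where we establish two inequalities.

The first says that the mass in the shell $R\le|x|\le2R$ is expelled by the next kick, up to an error $e^{-cR^3/h}$. The second says that this mass controls the whole function, at a cost $e^{CR^2/h}$. For large $R$ the error is negligible against the cost. This gives one norm in which all the kicks are strict contractions.

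Playing outgoing flux against unique continuation is the principle behind [2, 3]. Combining two inequalities into one contracting norm is a familiar device for Markov chains [10]. The proof of optimality uses iterated commutators as in Ghys [8], and optimal truncation of a semiclassical expansion as in [9].

### 1.5 Outlook

The sequence in Theorem 1.3(2) is not periodic. For a single Hénon map with an island, we obtain a lower bound on the escape rate, but we do not determine its asymptotics. In dimension $n\ge2$ we also do not treat phases with degenerate top part, for which Theorem 1.2(1) can fail.

### 1.6 Contents

Section 2 constructs the action of kicks on entire functions and proves the two inequalities. Section 3 derives local decay, the speed of escape and optimality. Section 4 determines the spectra, and Section 5 gives examples.

## 2 Action of kicks on entire functions

In this section we fix a compact family. The positive constants $c,C$ may change from line to line, but depend only on the family. In particular they are independent of $h$ and of the radius $R$ used below. We put $b=\sup\|B\|$ and $\langle x\rangle=(1+|x|^2)^{1/2}$.

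### 2.1 The deformed contour

For a datum $(q,B)$ of degree $d$, set
$$v(x)=\langle x\rangle^{2-d}\nabla q(x),\qquad\Gamma_t=\{x+itv(x):x\in\mathbb R^n\}.$$
Then $|v(x)|\le C\langle x\rangle$, and the differential of $v$ is bounded.

**Lemma 2.1.** *There are $\theta,a,C>0$ such that $\theta|v(x)|\le\langle x\rangle/10$, $\operatorname{Im}q\ge-C$ on $\Gamma_t$ for $0\le t\le\theta$, and*
$$\operatorname{Im}q(y)\ge4a|y|^d+|y|^2-C\qquad\text{for }y\in\Gamma:=\Gamma_\theta.\tag{2.1}$$

*Proof.* Nondegeneracy of the top part and compactness give $\nabla q(x)\cdot v(x)\ge2c\langle x\rangle^d-C$. Only the odd terms of Taylor's formula contribute to the imaginary part. Hence, for small $t\geq 0$,
$$\operatorname{Im}q(x+itv(x))\ge t\,\nabla q(x)\cdot v(x)-Ct^3\langle x\rangle^d\ge t\bigl(c\langle x\rangle^d-C\bigr).$$
Choose $\theta$ small. Then $|y|\le2\langle x\rangle$ on $\Gamma$, and (2.1) follows because $d\ge3$. ∎

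The parametrisation of $\Gamma$ has bounded Jacobian and satisfies $|y|\ge|x|$. Therefore
$$\int_\Gamma e^{-a|y|^d/h}\,|dy|\le C.\tag{2.2}$$

**Definition 2.2.** Let $\mathcal E_h$ be the Banach space of entire functions on $\mathbb C^n$ with
$$\|\psi\|_*=\sup_{z\in\mathbb C^n}e^{-|z|^2/h}|\psi(z)|<\infty .$$
For any entire $\psi$ such that $|\psi(z)|\le Me^{M|z|^2}$ for some $M$, set
$$\widetilde K\psi(z)=\frac{|\det B|^{1/2}}{(2\pi h)^{n/2}}\int_\Gamma e^{i(q(y)-z\cdot By)/h}\psi(y)\,dy .$$

By (2.1) the integral converges locally uniformly in $z$, so $\widetilde K\psi$ is entire.

**Lemma 2.3.**

1. *If $\psi$ is as in Definition 2.2 and its restriction to $\mathbb R^n$ is in $L^2$, then $\widetilde K\psi=K\psi$ almost everywhere on $\mathbb R^n$.*
2. *For $\psi\in\mathcal E_h$ we have $|\widetilde K\psi(z)|\le e^{C(1+|z|^{3/2})/h}\|\psi\|_*$. In particular $\widetilde K$ preserves $\mathcal E_h$.*

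*Proof.* (1) Fix $x\in\mathbb R^n$ and $0<\epsilon\le1$, and insert the factor $e^{-\epsilon(y\cdot y)^2}$ in the integrand. If $y=u+iw\in\Gamma_t$ with $0\le t\le\theta$ and $|u|\ge1$, then $|w|\le|u|/7$. Thus
$$\operatorname{Re}\,(y\cdot y)^2=(|u|^2-|w|^2)^2-4(u\cdot w)^2\ge|u|^4/2 .$$
The remaining factors grow at most like the exponential of a multiple of $|u|^2$, uniformly in $t$. Stokes' theorem, applied to this holomorphic $n$-form, shows that its integrals over $\mathbb R^n$ and $\Gamma$ agree.

Now let $\epsilon\to0$. As functions of $x$, the integrals over $\mathbb R^n$ converge to $K\psi$ in $L^2$, by unitarity. Those over $\Gamma$ converge pointwise to $\widetilde K\psi$, by dominated convergence.

(2) By (2.1), the modulus of the integrand is at most
$$\exp\bigl((C-4a|y|^d+b|z||y|)/h\bigr)\|\psi\|_*.\tag{2.3}$$
Young's inequality gives $b|z||y|\le a|y|^d+C(1+|z|^{3/2})$. We conclude using (2.2) and $h^{-n/2}\le e^{C/h}$. ∎

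### 2.2 The flux inequality

The next statement says that the mass found in a ball after a kick comes from a much smaller ball.

**Proposition 2.4.** *There are $c_0\in(0,1]$ and $R_0\ge1$ such that, for $R\ge R_0$ and $\psi\in\mathcal E_h$,*
$$\|\widetilde K\psi\|_{c_0R^{d-1}}\le\|\psi\|_R+e^{-c_0R^3/h}\|\psi\|_* .$$

*Proof.* Put $\tau=a(R/8)^{d-2}$, and take $R_0$ large enough that $\tau\ge32$. We use the entire cut-off
$$\chi(z)=\Bigl(\frac\tau{\pi h}\Bigr)^{n/2}\int_{u\in\mathbb R^n,\ |u|\le R/2}e^{-\tau(z-u)\cdot(z-u)/h}\,du .$$
The function $1-\chi$ is the same integral over $|u|>R/2$, and $0\le\chi\le1$ on $\mathbb R^n$. The Gaussian tail bound
$$\Bigl(\frac\tau{\pi h}\Bigr)^{n/2}\int_{|u|\ge t}e^{-\tau|u|^2/h}\,du\le2^{n/2}e^{-\tau t^2/(2h)}$$
gives the following estimates:

- (i) $|1-\chi(z)|\le e^{\tau|z|^2/h}\le e^{a|z|^d/h}$ for $|z|\ge R/8$;
- (ii) $|1-\chi(z)|\le2^{n/2}e^{-\tau R^2/(20h)}$ for $|z|\le R/8$;
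- (iii) $\chi(x)\le2^{n/2}e^{-\tau|x|^2/(8h)}$ for real $x$ with $|x|\ge R$.

For (ii), take $t=3R/8$ and note that $\frac1{64}-\frac9{128}<-\frac1{20}$. For (iii), take $t=|x|/2$.

Since $1-\tau/8\le-1-\tau/16$, estimate (iii) shows that $\chi\psi\in L^2(\mathbb R^n)$. By Lemma 2.3(1) and unitarity,
$$\|\widetilde K(\chi\psi)\|_{L^2}=\|\chi\psi\|_{L^2}\le\|\psi\|_R+Ce^{-\tau R^2/(16h)}\|\psi\|_*.\tag{2.4}$$

It remains to estimate $\widetilde K((1-\chi)\psi)(x)$ for $|x|\le c_0R^{d-1}$. Choose $c_0$ so small that $b|x|\le\tau R/8$ on this ball. Then
$$b|x||y|\le\tau R^2/64\quad\text{if }|y|\le R/8,\qquad b|x||y|\le a|y|^d\quad\text{if }|y|\ge R/8 .$$
In the second range we also have $a|y|^d\ge\tau R^2/64$. Combining (2.3) with (i) and (ii), we see that in both ranges the integrand is at most
$$\exp\bigl((C-\tau R^2/64-a|y|^d)/h\bigr)\|\psi\|_* .$$
By (2.2), it follows that
$$|\widetilde K((1-\chi)\psi)(x)|\le e^{(C-\tau R^2/64)/h}\|\psi\|_* .$$

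The volume of the ball is polynomial in $R$, and $\tau R^2\ge cR^3$. Adding this estimate to (2.4) proves the proposition, after decreasing $c_0$ and increasing $R_0$. ∎

### 2.3 Control from a real shell

Let $S_R=\{x\in\mathbb R^n:R\le|x|\le2R\}$. We need an elementary form of propagation of smallness.

**Lemma 2.5.** *There are $\Lambda,C>1$, depending only on $n$, such that for every entire function $\Phi$ and every integer $k\ge1$,*
$$\sup_{|z|\le1}|\Phi|\le\Lambda^k\|\Phi\|_{L^2(S_1)}+C2^{-k}\sup_{|z|\le4\Lambda}|\Phi| .$$

*Proof.* Let $P$ be a polynomial of degree less than $k$. Expand it in orthonormal products of Legendre polynomials on a fixed cube contained in $S_1$. At most $k^n$ products occur, and each is bounded by $C^k$ on the complex unit ball. Hence, for a suitable $\Lambda$,
$$\sup_{|z|\le1}|P|\le\Lambda^k\|P\|_{L^2(S_1)} .$$
Apply this to the Taylor polynomial $P$ of $\Phi$ of degree less than $k$. Cauchy's inequalities give
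$$\sup_{|z|\le2}|\Phi-P|\le2(2\Lambda)^{-k}\sup_{|z|\le4\Lambda}|\Phi| ,$$
and the lemma follows. ∎

**Proposition 2.6.** *There is $C_1$ such that, after increasing $R_0$, for all $R\ge R_0$ and $\psi\in\mathcal E_h$,*
$$\|\widetilde K\psi\|_*\le\tfrac14\|\psi\|_*+e^{C_1R^2/h}\|\psi\|_{L^2(S_R)} .$$

*Proof.* We have $b|z||y|\le|z|^2+b^2|y|^2\le|z|^2+2a|y|^d+C$. Together with (2.1), this gives
$$\|\widetilde K\psi\|_*\le e^{C/h}\int_\Gamma e^{-(2a|y|^d+|y|^2)/h}|\psi(y)|\,|dy| .$$
Splitting the integral at $|y|=R$ and using (2.2), we obtain
$$\|\widetilde K\psi\|_*\le e^{C/h}\Bigl(\sup_{|z|\le R}|\psi|+e^{-aR^3/h}\|\psi\|_*\Bigr).$$
For $R_0$ large, the second term contributes at most $\frac18\|\psi\|_*$.

Lemma 2.5, applied to $\Phi(z)=\psi(Rz)$, yields
$$\sup_{|z|\le R}|\psi|\le\Lambda^k\|\psi\|_{L^2(S_R)}+C2^{-k}e^{16\Lambda^2R^2/h}\|\psi\|_* .$$
Take $k=\lceil C'R^2/h\rceil$. If $C'$ is large enough, independently of $R$ and $h$, the last term also contributes at most $\frac18\|\psi\|_*$. Finally, $e^{C/h}\Lambda^k\le e^{C_1R^2/h}$ for some $C_1$. ∎

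## 3 Local decay and escape to infinity

We now combine the two inequalities. We keep the compact family of Section 2 and consider an arbitrary sequence of kicks in it.

### 3.1 A contracting norm

**Theorem 3.1.** *There is $C>0$ such that, for all $h\in(0,1]$, $N\ge1$ and $\varphi\in\mathcal E_h$, the function $\varphi_N=\widetilde K_N\cdots\widetilde K_1\varphi$ satisfies*
$$\|\varphi_N\|_*\le\exp\bigl(C/h-Ne^{-C/h}\bigr)\|\varphi\|_*,\tag{3.1}$$
$$|\varphi_N(z)|\le\exp\bigl(C(1+|z|^{3/2})/h-Ne^{-C/h}\bigr)\|\varphi\|_*.\tag{3.2}$$
*If $\varphi$ is also square integrable on $\mathbb R^n$, then $\varphi_N=U_N\varphi$ on $\mathbb R^n$.*

*Proof.* Increase $C_1$ so that $\|\psi\|_{2R}\le e^{C_1R^2/h}\|\psi\|_*$ for all $R\ge1$. Now fix $R\ge R_0$ with
$$c_0R\ge2,\qquad c_0R^3\ge3C_1R^2+3 .$$
Put $L=e^{C_1R^2/h}$ and $\epsilon=e^{-c_0R^3/h}$. Then $L^3\epsilon\le1/16$. Define
$$E(\psi)=\|\psi\|_{2R}^2+\frac1{2L^2}\|\psi\|_*^2 ,$$
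so that
$$\frac1{2L^2}\|\psi\|_*^2\le E(\psi)\le2L^2\|\psi\|_*^2.\tag{3.3}$$

Since $c_0R^{d-1}\ge2R$, Proposition 2.4 gives
$$\|\widetilde K\psi\|_{2R}^2\le\|\psi\|_R^2+3L\epsilon\|\psi\|_*^2\le\|\psi\|_R^2+\frac3{16L^2}\|\psi\|_*^2 .$$
Proposition 2.6 gives
$$\frac1{2L^2}\|\widetilde K\psi\|_*^2\le\|\psi\|_{L^2(S_R)}^2+\frac1{16L^2}\|\psi\|_*^2 .$$
The ball of radius $R$ and the shell $S_R$ together form the ball of radius $2R$. Adding the two inequalities, we get
$$E(\widetilde K\psi)\le E(\psi)-\frac1{4L^2}\|\psi\|_*^2\le\Bigl(1-\frac1{8L^4}\Bigr)E(\psi).$$

This holds for every kick of the family. By (3.3),
$$\|\varphi_N\|_*\le2L^2e^{-N/(16L^4)}\|\varphi\|_* ,$$
which proves (3.1). Applying Lemma 2.3(2) to the last kick gives (3.2). The final assertion follows from Lemma 2.3(1) by induction. ∎

**Corollary 3.2.** *Part (1) of Theorem 1.3 holds.*

*Proof.* Here constants may depend on $r$. The coherent states in question extend to entire functions with $\|\varphi\|_*\le e^{C/h}$. By (3.2) and unitarity, there is $C\ge1$ with
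$$\|U_N\varphi\|_r\le\min\bigl(1,\exp(C/h-Ne^{-C/h})\bigr).$$
Use $\min(1,t)\le t^{h/(2C)}$, and then enlarge $C$. ∎

### 3.2 Speed of escape

The kick with data $(q,B)$ at parameter $h$ equals the kick with data $(q/h,B/h)$ at parameter $1$. For statements at fixed $h$, we may therefore take $h=1$.

For a polynomial $g=\sum c_ww$ in noncommuting variables, we write $[g]_t=\sum|c_w|t^{|w|}$, where $|w|$ is the length of the word $w$. This norm is submultiplicative.

**Theorem 3.3.** *Fix $h$, a unit vector $\varphi\in L^2(\mathbb R^n)$ and a sequence $\omega_N\to\infty$. Then the mass of $|U_N\varphi|^2$ in the region*
$$\Delta_N/\omega_N\le\log|x|\le\Delta_N\log\Delta_N$$
*tends to $1$.*

Theorem 1.4 follows by taking $\omega_N=N$, since $\Delta_N\ge2^N$.

*Proof.* Take $h=1$. By density and unitarity we may assume that $\varphi$ is a combination of Hermite functions of degree at most $m$. Then $\varphi\in\mathcal E_1$.

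*Lower bound.* Fix $r\ge R_0$ with $c_0r\ge e$. Given $k$, set $r_k=r$, and $r_j=c_0r_{j-1}^{d_j-1}$ for $j>k$. Then
$$r_j\ge e\,r_{j-1},\qquad c_0r_j\ge(c_0r_{j-1})^{d_j-1},$$
so $r_N\ge\exp(\Delta_N/\Delta_k)$. Iterating Proposition 2.4, we find
$$\|U_N\varphi\|_{r_N}\le\|U_k\varphi\|_r+\sum_{j=k}^{N-1}e^{-c_0r_j^3}\|U_j\varphi\|_*\le C\sup_{j\ge k}\|U_j\varphi\|_* ,$$
with $C$ independent of $k$ and $N$. By (3.1), the right side tends to $0$ as $k\to\infty$. For each fixed $k$ we have $\omega_N\ge\Delta_k$ when $N$ is large. Hence the mass in $\{\log|x|<\Delta_N/\omega_N\}$ tends to $0$.

*Upper bound.* Kicks preserve the Schwartz space, on which
$$K^{-1}xK=(B^{\mathsf T})^{-1}(D+\nabla q(x)),\qquad K^{-1}DK=-Bx .$$
By induction, each component of $U_N^{-1}(x,D)U_N$ is a noncommutative polynomial $g$ in $(x,D)$ of degree at most $\Delta_N$. For $t\ge1$ it satisfies $[g]_t\le t_N$, where $t_0=t$ and $t_j=Ct_{j-1}^{d_j-1}$ with $C\ge1$. Since $Ct_j\le(Ct_{j-1})^{d_j-1}$, we get $[g]_t\le(Ct)^{\Delta_N}$.

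Each $x_i$ and $D_i$ raises the Hermite degree by at most one, and has norm at most $\sqrt{2(k+1)}$ in degree at most $k$. Taking $t=\sqrt{2(m+\Delta_N)}$, we obtain
$$\bigl\||x|U_N\varphi\bigr\|_{L^2}\le\bigl(C_\varphi\sqrt{\Delta_N}\bigr)^{\Delta_N}.$$
By Chebyshev's inequality, the mass in $\{|x|>\Delta_N^{\Delta_N}\}$ tends to $0$. ∎

### 3.3 Optimality of the rate

**Theorem 3.4.** *Let $n=1$. There are $c,h_0>0$ and a sequence $m_j\in\{\pm1,\pm2\}$ such that the kicks $K_j=K(m_jx^3,(-1)^{j-1})$ satisfy*
$$|\langle U_N\varphi,\varphi\rangle|\ge\tfrac12\qquad\text{for }h\le h_0,\ N\le e^{c/h},$$
*where $\varphi=(\pi h)^{-1/4}e^{-x^2/(2h)}$.*

We first construct the sequence. Let the free group on $\alpha,\beta$ act on the free algebra $\mathbb C\langle x,\xi\rangle$ by
$$\alpha\colon x\mapsto x,\quad\xi\mapsto\xi-3x^2,\qquad\qquad\beta\colon x\mapsto x+3\xi^2,\quad\xi\mapsto\xi .$$
We call $\alpha^{\pm1},\beta^{\pm1}$ the *letters*. For a group element $u$, put
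$$\nu_r(u)=\max\bigl([u(x)-x]_r,\ [u(\xi)-\xi]_r\bigr).$$
The next lemma adapts the commutator argument of Ghys [8].

**Lemma 3.5.** *There are $r>0$ and letters $l_1=\alpha^{-1},l_2,l_3,\dots$, with no two consecutive ones inverse and no three consecutive ones equal, such that $u_N=l_N\cdots l_1$ satisfies $\nu_r(u_N)\le1$ for all $N$.*

*Proof.* Submultiplicativity gives $\nu_r(uv)\le\nu_r(u)+\nu_{r+\nu_r(u)}(v)$. By induction,
$$\nu_r(v_1\cdots v_p)\le\sum_i\nu_s(v_i)\qquad\text{whenever }\sum_i\nu_s(v_i)\le s-r.\tag{3.4}$$

Say that $u$ has *order at least $m$* if $u-1$ raises the lowest degree of every polynomial by at least $m$. In that case $\nu_{tr}(u)\le t^m\nu_r(u)$ for $0<t\le1$. The identity
$$uvu^{-1}v^{-1}-1=\bigl((u-1)(v-1)-(v-1)(u-1)\bigr)u^{-1}v^{-1}$$
shows that a commutator of two such elements has order at least $2m$.

Define an endomorphism $\sigma$ of the free group by
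$$\sigma(\alpha)=\alpha\beta\alpha^{-1}\beta^{-1},\qquad\sigma(\beta)=\alpha^{-1}\beta^{-1}\alpha\beta .$$
For a letter $l$, the element $\sigma^{k+1}(l)$ is a commutator of the images of two letters under $\sigma^k$. Hence $\sigma^k(l)$ has order at least $2^k$. Set
$$r_0=10^{-3},\qquad\eta_k=3r_0^2\,2^{-k},\qquad r_{k+1}=8^{-2^{-k-1}}(r_k-4\eta_k).$$
Then $r_k\ge r_0/8-8\eta_0\ge r_0/16$ for all $k$.

We claim that $\nu_{r_k}(\sigma^k(l))\le\eta_k$ for every letter $l$. This is clear for $k=0$. If it holds for $k$, then (3.4) gives $\nu_{r_k-4\eta_k}(\sigma^{k+1}(l))\le4\eta_k$. Shrinking the radius to $r_{k+1}$ gains a factor $8$, because the order is at least $2^{k+1}$. This proves the claim.

The images under $\sigma$ of the four letters begin with four different letters. Thus no cancellation occurs when $\sigma$ is applied to a reduced word. Since $\sigma(\alpha)$ begins with $\alpha$, the words $\sigma^k(\alpha)$ are prefixes of one infinite reduced word. That word is a concatenation of blocks $\sigma(l)$, so it has no three equal consecutive letters. Write it as $l_1^{-1}l_2^{-1}\cdots$.

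Expanding $N$ in base $4$ expresses the prefix of length $N$ as a product with at most three factors of the form $\sigma^k(l)$ for each $k$. The same is then true of its inverse $u_N$. As $3\sum_k\eta_k=18r_0^2\le r_0/32$, inequality (3.4) applies with $s=r_0/16$ and $r=r_0/32$. ∎

*Proof of Theorem 3.4.* Put $\varepsilon=\sqrt h$, rescale $x=\varepsilon X$, and let $P=-i\,d/dX$. The state $\varphi$ becomes the first vector $e_0$ of the Hermite basis $(e_k)$. Let $\mathcal H_k$ be the span of $e_0,\dots,e_k$.

Represent the free group by
$$\rho(\alpha)=e^{i\varepsilon X^3},\qquad\rho(\beta)=e^{i\varepsilon P^3}=F^{-1}e^{i\varepsilon X^3}F .$$
For $g\in\mathbb C\langle x,\xi\rangle$, one checks on generators that
$$\rho(u)\,g(\varepsilon X,\varepsilon P)\,\rho(u)^{-1}=u(g)(\varepsilon X,\varepsilon P).\tag{3.5}$$

Group the letters $l_1,l_2,\dots$ into maximal blocks $\alpha^{m_1},\beta^{m_2},\alpha^{m_3},\dots$. This defines $m_j\in\{\pm1,\pm2\}$. After rescaling, $U_j$ equals $\rho(u_N)$ or $F\rho(u_N)$ for some $N\le2j$. Since $Fe_0=e_0$, it is enough to show that $\rho(u_N)e_0$ stays within distance $1/2$ of the line $\mathbb Ce_0$ for an exponentially long time.

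*Step 1: formal expansion.* Treat $\varepsilon$ as a formal variable and write
$$v^{(N)}=\frac{\rho(u_N)e_0}{\langle\rho(u_N)e_0,e_0\rangle}=\sum_{k\ge0}\varepsilon^kv_k^{(N)} .$$
We drop the superscript when $N$ is fixed. Then $v_0=e_0$, $v_k\in\mathcal H_{3k}$, and $v_k\perp e_0$ for $k\ge1$.

Let $A=(X+iP)/\sqrt2$. Since $Ae_0=0$, equation (3.5) shows that $v^{(N)}$ is annihilated by
$$\rho(u_N)A\rho(u_N)^{-1}=A+\sum_{\ell\ge1}\varepsilon^\ell g_\ell(X,P).$$
Here $g_\ell$ is homogeneous of degree $\ell+1$, and $[g_\ell]_1\le\sqrt2\,r^{-\ell-1}$ by Lemma 3.5.

Define $J$ by $Je_k=e_{k+1}/\sqrt{k+1}$. Then $JA$ is the orthogonal projection onto $e_0^\perp$, and $\|JA^*\|\le1$. Hence $\|JX\|,\|JP\|\le\sqrt2$, and
$$v_k=-\sum_{\ell=1}^kJg_\ell(X,P)v_{k-\ell}\qquad(k\ge1).$$

Fix an integer $M\ge1$ and let $k\le M$. In each monomial of $Jg_\ell$, the leftmost letter together with $J$ has norm at most $\sqrt2$. Each of the other $\ell$ letters acts on a vector of $\mathcal H_{3M-1}$, with norm at most $\sqrt{6M}$. Thus
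$$\|v_k\|\le\sum_{\ell=1}^k(C\sqrt M)^\ell\|v_{k-\ell}\| .$$
By induction, there is an absolute constant $C_2\ge12^{3/2}$ such that
$$\|v_k^{(N)}\|\le\mu^k\qquad(k\le M,\ N\ge0),\qquad\text{where }\mu=C_2\sqrt M.\tag{3.6}$$
If $Y$ is $\pm X^3$ or $\pm P^3$, and if $k\le M$ and $j+k\le M+1$, it follows that
$$\frac{\|Y^jv_k\|}{j!}\le\frac{(12M)^{3j/2}}{j!}\mu^k\le e^M\mu^{j+k}.\tag{3.7}$$

*Step 2: truncation.* Return to $\varepsilon=\sqrt h$. Choose $M=\lfloor(100C_2)^{-2}/h\rfloor$, which is at least $1$ for small $h$. Then $s:=\varepsilon\mu\le1/100$. Put
$$V_N=\sum_{k\le M}\varepsilon^kv_k^{(N)} .$$
By (3.6) and orthogonality, $\|V_N-e_0\|\le1/99$ and $\|V_N\|\ge1$.

Write $\rho(l_{N+1})=e^{i\varepsilon Y}$. As formal series,
$$e^{i\varepsilon Y}v^{(N)}=\sum_k\varepsilon^ky_k=\Bigl(\sum_k\varepsilon^k\gamma_k\Bigr)v^{(N+1)},\qquad\gamma_k=\langle y_k,e_0\rangle .$$
By (3.7), $|\gamma_k|\le(M+1)e^M\mu^k$ for $k\le M$. Taylor's formula for the unitary group $e^{itY}$, together with (3.7), gives
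$$\Bigl\|e^{i\varepsilon Y}V_N-\sum_{k\le M}\varepsilon^ky_k\Bigr\|\le(M+1)e^Ms^{M+1}.$$
Put $\gamma=\sum_{k\le M}\varepsilon^k\gamma_k$. In the product $\gamma V_{N+1}$, the terms of total order at most $M$ add up to $\sum_{k\le M}\varepsilon^ky_k$. Bounding the other terms, we get
$$\Bigl\|\gamma V_{N+1}-\sum_{k\le M}\varepsilon^ky_k\Bigr\|\le(M+1)^3e^Ms^{M+1}.$$
Since $(M+1)^3\le8^M$, these two estimates imply
$$\|\rho(l_{N+1})V_N-\gamma V_{N+1}\|\le2^{-M}.$$

*Step 3: adding the errors.* Let $\delta_N$ be the distance from $\rho(u_N)e_0$ to the line $\mathbb CV_N$. The nearest point of this line is $\lambda V_N$ with $|\lambda|\le1$. By unitarity and Step 2, $\delta_{N+1}\le\delta_N+2^{-M}$, and $\delta_0=0$. Therefore
$$\operatorname{dist}\bigl(\rho(u_N)e_0,\mathbb Ce_0\bigr)\le N2^{-M}+\tfrac1{99}\le\tfrac12\qquad\text{for }N\le2^{M-2}.$$
Since $M\ge c/h$ for small $h$, the theorem follows. ∎

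## 4 The spectral classification

In this section we specialise to periodic sequences, and then treat all elements of $G$.

### 4.1 Products of kicks

**Theorem 4.1.** *Every product $U=K_m\cdots K_1$ of $m\ge1$ kicks has countable Lebesgue spectrum.*

*Proof.* Take $h=1$. For $p\in\mathbb R^n$, let
$$\varphi_p(z)=\pi^{-n/4}e^{-(z-p)\cdot(z-p)/2}.$$
Since $|x-p|^2/2+|x|^2\ge|p|^2/3$ on $\mathbb R^n$, we have $\|\varphi_p\|_*\le e^{-|p|^2/3}$. By (3.2), there is $\kappa<1$ such that
$$|\langle U^k\varphi_p,\varphi_{p'}\rangle|\le C\kappa^k\exp\bigl(-|p|^2/3+C|p'|^{3/2}\bigr)\qquad(k\ge1).\tag{4.1}$$
Taking complex conjugates gives the corresponding bound for negative $k$, with $p$ and $p'$ exchanged.

The spectral measure of each $\varphi_p$ thus has summable Fourier coefficients, so it is absolutely continuous. The translates of a Gaussian span a dense subspace of $L^2$. Hence the spectrum of $U$ is purely absolutely continuous, and we can write
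$$L^2(\mathbb R^n)=\int^\oplus_{[0,2\pi)}H_\vartheta\,\frac{d\vartheta}{2\pi},$$
with $U$ acting as $e^{i\vartheta}$. At this stage some fibres could be zero.

Fix $l\ge1$ and a unit vector $w\in\mathbb R^n$. Take $p_j=t(1+j/l)w$ for $1\le j\le l$. For almost every $\vartheta$, the Gram matrix of the vectors $\varphi_{p_j}(\vartheta)\in H_\vartheta$ has entries
$$\sum_{k\in\mathbb Z}\langle U^k\varphi_{p_j},\varphi_{p_{j'}}\rangle e^{-ik\vartheta}.$$
As $t\to\infty$, the term $k=0$ tends to the identity matrix. By (4.1), the sum of the other terms is $O(e^{-t^2/3+Ct^{3/2}})$, uniformly in $\vartheta$.

For large $t$ the Gram matrix is therefore invertible, and $\dim H_\vartheta\ge l$ almost everywhere. Since $l$ is arbitrary, almost every fibre has infinite dimension. ∎

The same estimates give resonances and a lower bound on their widths.

**Corollary 4.2.** *Let $U=K_m\cdots K_1$, let $\varphi\in\mathcal E_h\cap L^2$, and let $\psi\in L^2$ have compact support. Then $\langle(\lambda-U)^{-1}\varphi,\psi\rangle$ extends meromorphically from $|\lambda|>1$ to $\mathbb C\smallsetminus\{0\}$. Its poles satisfy $|\lambda|\le1-e^{-C/h}$, where $C$ depends only on the kick data.*

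*Proof.* By Lemma 2.3(2) and Montel's theorem, $\widetilde U=\widetilde K_m\cdots\widetilde K_1$ is compact on $\mathcal E_h$. By (3.1), its spectral radius is at most $1-e^{-C/h}$, after enlarging $C$. Pairing with $\psi$ is continuous on $\mathcal E_h$. The Neumann series shows that the given function equals $\langle(\lambda-\widetilde U)^{-1}\varphi,\psi\rangle$ for $|\lambda|>1$, and this expression provides the extension. ∎

### 4.2 Polynomial automorphisms of the plane

**Theorem 4.3.** *Let $f\in G$. Then $\hat f$ has pure point spectrum if $f$ is conjugate to a rotation, and countable Lebesgue spectrum otherwise.*

*Proof.* Both conclusions are unchanged by conjugation and by multiplication by a phase. A rotation is quantised by $e^{-it(D^2+x^2)/2}$, which is diagonal in the Hermite basis.

As in [7], we use the normal form in an amalgamated product. Either $f$ is conjugate into $\mathrm{Aff}$ or $\mathrm{Tri}$, or it is conjugate to $a_mt_m\cdots a_1t_1$, with $m\ge1$, $a_j\in\mathrm{Aff}\smallsetminus\mathrm{Tri}$ and $t_j\in\mathrm{Tri}\smallsetminus\mathrm{Aff}$.

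*Alternating words.* Let $w(x,\xi)=(\xi,-x)$, so that $\hat w=F$. By the Bruhat decomposition, each $a_j$ lies in the double coset of $w$ under $\mathrm{Aff}\cap\mathrm{Tri}$. After conjugating and changing the $t_j$, we may assume that every $a_j$ equals $w$.

If $t_j$ is given by (1.1), then $\deg q\ge3$, and (1.2) gives
$$F\hat t_j=e^{-itx}K(q,s).$$
Each factor $e^{-itx}$ can be absorbed in the phase of the next kick. The last one is absorbed in the first kick by conjugation. Thus $\hat f$ is conjugate, up to a phase, to a product of kicks, and Theorem 4.1 applies.

*Affine maps.* If the linear part has nonreal eigenvalues, then $f$ has a fixed point and is conjugate to a rotation. Otherwise the linear part has a real eigenvector, and $f$ is conjugate into $\mathrm{Tri}$.

*Triangular maps.* Let $f$ be given by (1.1), and put $g(x)=sx+t$. There are three cases.

- Suppose $g$ has infinite order. After removing its possible fixed point, it has a fundamental domain $\Omega$ of positive measure. Then $L^2(\mathbb R)=\bigoplus_{k\in\mathbb Z}\hat f^kL^2(\Omega)$, so $\hat f$ is a bilateral shift of infinite multiplicity.

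- Suppose $g$ is the identity, so that $\hat f=e^{iq}$. If $q$ is constant, then $f$ is the identity. Otherwise, split $\mathbb R$ into intervals on which $q$ is monotone. This writes $\hat f$ as a finite direct sum of multiplications by $e^{iy}$ on spaces $L^2(I)$, where at least one interval $I$ is unbounded. Its spectrum is countable Lebesgue.

- Suppose $g$ is a reflection. After conjugating by a translation, $\hat f=\Pi e^{iq}$, where $\Pi\varphi(x)=\varphi(-x)$. Conjugation by $e^{iq_{\mathrm{odd}}/2}$ removes the odd part of $q$. If the even part is constant, the resulting map is the rotation by $\pi$. Otherwise $\hat f$ acts on even and odd functions as $\pm e^{iq}$ on $L^2(0,\infty)$, and the preceding argument applies. ∎

## 5 Examples

We close with some standard models, taking $h=1$, and with two remarks on the hypotheses.

### 5.1 Hénon maps and kicked oscillators

Theorem 4.1 applies to Weickert's operators $Fe^{i(q(x)+cx)}$ for every $c\in\mathbb R$ and every degree $d\ge3$, odd or even. This includes $q(x)=x^3/3+x^2\cos\omega$ with $0<\omega<\pi$, whose classical map has an elliptic fixed point. By Theorem 3.3, for every initial state, the position after $k$ steps satisfies
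$$\frac1k\log\log|x|\longrightarrow\log(d-1)$$
in probability. For a composition of Hénon maps, $d-1$ is replaced by the dynamical degree $\prod_j(d_j-1)$.

The kicked oscillator $e^{-i\omega(D^2+x^2)/2}e^{iq(x)}$, with $\omega\notin\pi\mathbb Z$ and $\deg q\ge3$, is also covered. By Mehler's formula it is conjugate, up to a phase, to $K(q+x^2\cot\omega,\,1/\sin\omega)$. Similarly, the kicked free particle $e^{-iD^2/2}e^{iq(x)}$ is conjugate, up to a phase, to $K(q+x^2,1)$.

### 5.2 Multipole kicks

For $n=2$, the polynomial $\operatorname{Re}\bigl(\zeta(x_1+ix_2)^d\bigr)$ has gradient of norm $d|\zeta||x|^{d-1}$. It is therefore an admissible top part whenever $\zeta\ne0$ and $d\ge3$. The case $d=3$ gives the four-dimensional Hénon map with sextupole kick $x_1^3-3x_1x_2^2$.

**Remark 5.1.** The degree and nondegeneracy conditions in Definition 1.1 cannot be dropped. If phases of degree at most $2$ were allowed, $F$ itself would be a counterexample to Theorem 4.1. For $n=2$, the product
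$$\bigl(F^{-1}e^{-ix_2^3}\bigr)\bigl(Fe^{-ix_1^3}\bigr)\bigl(F^{-1}e^{ix_2^3}\bigr)\bigl(Fe^{ix_1^3}\bigr)$$
has four degenerate cubic phases. It equals the identity, because $x_1$ and $D_2$ commute.

**Remark 5.2.** Local decay can fail for a sequence that does not stay in a compact family. Take $n=1$ and $K_j=K(t_jx^3,1)$ with $t_j\neq0$. The Gaussian $e_0$ then satisfies
$$\|U_Ne_0-e_0\|\le\|x^3e_0\|\sum_j|t_j|$$
for all $N$, and the right side can be made arbitrarily small.
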